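# Gauge-invariant results for all reactions $e^+e^-\to 4{\rm f}+n\gamma$ with nonzero fermion masses and widths

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine for which four-fermion final states of $e^+e^-$ annihilation, with any number of hard photons, the tree-level cross section with exact fermion masses exists. Without fermion widths it diverges precisely when one final fermion is heavier than the other three together and can be pair produced. For the masses used by Jegerlehner and Kołodziej this covers all fifteen purely charged-current channels, and six channels without a top quark remain divergent under the standard cuts. In these channels one species is both external and resonant, which the complex-mass scheme does not allow. We extend the scheme to this case. The resulting amplitudes have real momenta, are exactly gauge invariant, have the standard soft-photon limit, and need only one new vertex. They give finite cross sections in every channel and remove the logarithmic soft cut-off dependence seen in single top production.

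## 1 Introduction

Four-fermion production is central to the programme of any future $e^+e^-$ collider. It contains the $W$-pair, single-$W$, Higgs and single top signals together with their backgrounds. Total rates, forward electrons and collinear photons can be described only if the fermion masses are kept. Resonances require widths, and these must be introduced without upsetting the gauge cancellations.

For massless fermions, all channels of $e^+e^-\to4{\rm f}$ and $4{\rm f}\gamma$ were calculated in [1, 2]. Jegerlehner and Kołodziej [3] extended the calculation to arbitrary masses, with the aim of obtaining total cross sections without collinear cuts. They gave a width to the top quark and to no other fermion. In $e^+e^-\to t\bar b f\bar f'\gamma$ this width violates electromagnetic gauge invariance, and they observed a soft cut-off dependence of about 1% of the Born cross section. For $t\bar be^-\bar\nu_e$, gauge dependence makes the result unusable at very small electron angles [4].

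Since then the complex-mass scheme (CMS) of [2] has been extended to one loop [5] and has become the standard method [6]. It requires the external species to be stable, so it applies to single top production only after one passes to six fermions [7]. The alternatives have other drawbacks:

- The overall-factor scheme [8] is gauge invariant, but it removes the nonresonant diagrams on resonance. With a photon, it has a second resonance factor that survives in the soft limit and spoils factorization (see also [9]).
- Pole expansions [10] need an on-shell projection and fail near threshold.
- Putting the width only into the resonant diagrams, as in [11], is not gauge invariant.

Here we show that the problem is not confined to the top quark, and we solve it at tree level for all channels and any number of photons. Poles from pair production followed by weak decay are familiar in themselves. We prove an exact criterion for when they occur, and we prove that nothing else diverges. We then construct gauge-invariant amplitudes in which the external particle has a real mass while its resonant antiparticle has a complex one.

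Two earlier ideas enter the construction. Beenakker, Berends and Chapovsky [12] introduced widths through gauge-invariant nonlocal terms. Their self-energies depend only on $p^2$ and so cannot distinguish the two roles of the top quark. Chaichian, Fujikawa and Tureanu [13] used nonlocal terms that depend on the sign of the energy, including Higgs couplings, to model a real CPT-violating mass splitting. We use an imaginary splitting purely as a calculational device.

Section 2 gives the construction and proves its gauge invariance. Section 3 contains the results for cross sections. All of them are analytic.

## 2 Calculation

We consider

$$e^+(p_1)\,e^-(p_2)\to f_1(q_1)\,f_2(q_2)\,f_3(q_3)\,f_4(q_4)+n\gamma \tag{1}$$

above its threshold, with $f_1$ the heaviest final fermion. We write

$$R=\{f_2,f_3,f_4\},\qquad m_R=m_2+m_3+m_4,\qquad x=(q_2+q_3+q_4)^2-m_1^2. \tag{2}$$

Energies refer to the centre-of-mass frame, whose time direction is $w=(p_1+p_2)/\sqrt s$. As in [3], the CKM matrix is the unit matrix and neutrinos are massless. All charged fermions are massive, and the electron is the lightest.

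The bosons are treated in the CMS. Thus $M_V^2=m_V^2-im_V\Gamma_V$ with $\Gamma_V>0$ for $V=W,Z,H$, and $\cos\theta_W=M_W/M_Z$. The vacuum expectation value $v$ is complex and the charge $e$ is real.

Soft radiation from an external fermion requires a propagator pole at $p^2=m^2$, while a resonance requires that there be none. A function of $p^2$ alone cannot do both. Let $E=w\cdot p$ be the energy flowing along the fermion arrow. We introduce a smooth profile $0\le\eta_f(E)\le1$ and the mass function

$$M_f(E)=m_f-\tfrac i2\,\Gamma_f\,\eta_f(E). \tag{3}$$

Let $L_f$ be the left-handed doublet containing $f$. Let $\Phi_f$ be the Higgs doublet for down-type fermions and its conjugate for up-type fermions. The field $\chi_f=\sqrt2\,\Phi_f^\dagger L_f/v$ has the same gauge charges as $f_R$. We replace the Yukawa term by

$$\mathcal L_Y=-\bar\chi_f\,M_f(iw\cdot D)\,f_R-\bar f_R\,M_f(iw\cdot D)\,\chi_f, \tag{4}$$

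where $iD=i\partial+\mathcal A$ is the covariant derivative of $f_R$. The rest of the Lagrangian is unchanged. For a polynomial $M_f$, the term with $r$ gauge fields in $M_f(iw\cdot D)$ is

$$M_f[E_0,\dots,E_r]\;(w\cdot\mathcal A_r)\cdots(w\cdot\mathcal A_1). \tag{5}$$

Here $E_0,\dots,E_r$ are the successive energies on the line, and the square bracket is the divided difference. For a general smooth profile, (5) defines the Feynman rules.

In the unitary gauge $\chi_f=(1+H/v)f_L$. For an incoming momentum $p$ and an outgoing momentum $p'$, the inverse propagator and the three-point vertices are

$$S^{-1}(p)=\not p-M(E),\qquad V_H=-\frac{M(E)P_R+M(E')P_L}{v},$$

$$V^\mu_{\gamma,Z}=\gamma^\mu(g_LP_L+g_RP_R)-g_R\,w^\mu\,\frac{M(E')-M(E)}{E'-E}, \tag{6}$$

with the usual chiral couplings $g_{L,R}$. As a check, contraction with $k=p'-p$ gives

$$k_\mu V^\mu=S^{-1}(p')(g_LP_L+g_RP_R)-(g_LP_R+g_RP_L)S^{-1}(p)+(g_L-g_R)\big[M(E')P_L-M(E)P_R\big].$$

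The last term vanishes for the photon. For the $Z$ it has the form of the Goldstone coupling contained in (4).

**Statement 1.** *Suppose that each $\eta_f$ vanishes at the signed energies of the external fermions of species $f$. Wherever its propagators are finite, every tree amplitude has the following properties.*

*(a) It is independent of all $R_\xi$ gauge parameters and equals its unitary-gauge value.*

*(b) It vanishes if the polarization of a photon or gluon is replaced by its momentum.*

*(c) In the unitary gauge, (b) also holds for an amputated off-shell photon.*

*Proof.* At a given phase-space point, the rules involve finitely many values and derivatives of the profiles. We may replace each profile by an interpolating polynomial with the same data. Then (4) is local and manifestly invariant under $SU(3)\times SU(2)\times U(1)$. By continuity it suffices to treat generic points.

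We use the classical-solution form of tree amplitudes [14]. Give the $N$ external legs incoming momenta $r_i$ and parameters $\lambda_i$ with $\lambda_i^2=0$, anticommuting for fermions. For a set $I$ of legs, let $\lambda_I$ be the product of its parameters and $r_I$ the sum of its momenta. Expand the fields about the vacuum as

$$\phi(y)=\sum_{1\le|I|\le N-2}\lambda_I\,\phi_I\,e^{-ir_I\cdot y},$$

where the one-leg components are the external wave functions. Let $\mathcal S$ be the coefficient of $\lambda_1\cdots\lambda_N$ in $\mathcal L-\sum_aF_a^2/2\xi_a$, where $F_a$ are the gauge-fixing functions.

Stationarity of $\mathcal S$ in the components with $|I|\ge2$ is the usual off-shell recursion, and the stationary value is the amplitude. Additional components with $|I|\ge N-1$ would not change $\mathcal S$. They multiply either the vanishing tadpole or the free field equation of an external leg, which holds by the hypothesis on $\eta_f$. Thus $\mathcal S$ is stationary under every variation that fixes the one-leg components.

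We first show that $F_I=0$ for all $|I|\le N-2$. For one leg this is transversality. Now make a gauge transformation with parameter proportional to $\lambda_Ke^{-ir_K\cdot y}$, where $2\le|K|\le N-2$. Both $\mathcal S$ and its gauge-invariant part are unchanged, so the variation of the gauge-fixing term vanishes. Up to a nonzero factor, this variation is $(r_K^2-\xi_aM_a^2)F_{a,K^c}$ plus terms containing $F_I$ with $I\subsetneq K^c$. Induction on $|K^c|$ gives $F=0$.

By stationarity, $d\mathcal S/d\xi_a$ is the explicit derivative of the gauge-fixing term. Each term in it contains a factor $F$ and so vanishes. Letting $\xi_W,\xi_Z\to\infty$ completes (a).

For (b), let $K$ consist of the photon or gluon in question, and transform in its gauge direction. The polarization shifts by a multiple of the momentum, while all other changes affect only components with several legs. Since $F=0$, $\mathcal S$ is unchanged, which is (b).

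For (c), note that in the unitary gauge only the term $(\partial\cdot A)^2$ breaks electromagnetic invariance. Its variation multiplies the component with $|I|=N-1$ complementary to the photon, which is absent. The remaining variations involve only the on-shell conditions of the other legs. ∎

Part (c) is the current conservation that reduces the forward-electron singularity from $1/t^2$ to $1/t$ [15].

We also need a kinematic fact. Cutting an internal line divides the external legs into two *sides*.

**Statement 2.** *Suppose that a line of real mass $\mu$ separates the two beams and that its momentum satisfies $P^2=\mu^2$. Then one of the following holds.*

*(a) The line is an electron line, and all final momenta on one side vanish.*

*(b) $P=0$, and the final particles on each side are one electron or positron and possibly massless particles of zero momentum.*

*Proof.* Orient $P$ to the future. On the side that it leaves, $p_{\rm beam}=P+\sum q_i$, so $m_e\ge\mu+\sum m_i$. One of these terms is charged. It must therefore be an electron or positron, with momentum $q$, and the others must be massless. Their total momentum $Q$ obeys $2q\cdot Q+Q^2=0$, so they all vanish. If the charged term is the line, we have (a). Otherwise $P=0$, and the same argument applies to the other side. ∎

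## 3 Results

Conservation of charge and of the six doublet numbers leaves two kinds of final state.

- States $f\bar fg\bar g$ have $m_1\le m_R$, with equality only if they contain a $\nu\bar\nu$ pair.
- Purely charged-current states consist of two charged pairs from different doublets.

For the second kind we exclude the accidental cases $m_1=m_R$ and $\sqrt s=2m_1$. We call a channel *resonant* if

$$m_1>m_2+m_3+m_4. \tag{7}$$

Unless stated otherwise, the only cut is $E_\gamma\ge\omega>0$. Below, $c$ and $C$ denote positive constants.

**Statement 3.** *Let all fermion widths vanish, and let $n$ be arbitrary.*

*(a) If the channel is not resonant, or if $\sqrt s<2m_1$, the total cross section is finite.*

*(b) Otherwise the cross section is infinite over every open region of phase space that meets the surface $x=0$. Such regions exist for all sufficiently small $\omega$.*

*Proof of (a).* We bound the diagrams in the unitary gauge near each point of the compact phase space. The argument therefore also covers the fixed-width scheme of [3]. Only fermion, photon and gluon denominators can vanish. We use the fact that a tree subdiagram with only neutral legs has only neutral lines, and hence has no photon leg.

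Consider first a line with only final particles on one side, of total momentum $P$.

- For a photon or gluon line, that side contains a charged fermion, so $P^2\ge m_e^2$.
- If the side contains one fermion and photons, the fermion is charged, and $P^2-m^2\ge2q\cdot k>0$.
- If the side contains three fermions, the line has the species of the fourth. Its denominator can vanish only if the fourth is at least as heavy as the three together. Strict inequality is (7), and a pole then requires $\sqrt s\ge2m_1$.

The cases of equality, together with Statement 2, leave three possible singularities.

(i) A side consists of one charged external fermion and a set $J$ of two or four neutrinos, all of zero momentum.

(ii) In a four-neutrino channel, a side consists of three neutrinos and $P^2=0$.

(iii) In $e^+e^-\nu\bar\nu$ with $n=0$, a photon or neutrino line between the beams has $P=0$.

In case (i), let $k_J$ and $\rho_J$ be the total momentum and energy of $J$. Near the singular point the denominator obeys $|\pm2p\cdot k_J+k_J^2|\ge c\rho_J$. Sides of types (i) and (ii) in one tree are nested or disjoint, because the final particles cannot all be soft. A diagram therefore has at most two lines of type (i). If it has two, their sets $J$ are either disjoint pairs, or a pair and all four neutrinos. Each neutrino spinor has norm $\sqrt{2E}$, and $\rho_J\ge2\sqrt{E_aE_b}$ for $a,b\in J$. The spinors thus compensate these denominators.

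In case (ii), the three neutrinos $a,b,d$ are attached through a $Z$, whose longitudinal term drops out. By the Fierz identity, the singular factor is, up to relabelling and conjugation,

$$\frac{2\langle da\rangle\,\big([ba]\langle a|+[bd]\langle d|\big)}{P^2}.$$

Each spinor product is at most $\sqrt{P^2}$ in modulus, so this factor is $O(\sqrt{P^0})$. The only other singular line allowed in such a diagram is of type (i), with all four neutrinos in $J$. It is compensated by this factor and the fourth spinor.

In case (iii), let $\rho$ be the total neutrino energy, and write $p_{1,2}=E_b(1,0,0,\pm\beta)$. The final momenta on the two sides are $p_1-P$ and $p_2+P$. Their invariant masses squared exceed $m_e^2$ by $d_1,d_2\ge0$, with $d_1+d_2\ge c\rho$. Since an electron cannot decay, $P^2\le0$, and

$$2p_1\cdot P=P^2-d_1\le0,\qquad 2p_2\cdot P=d_2-P^2\ge0.$$

Hence $|P^0|\le\beta P^3$ and $4E_b\beta P^3\ge d_1+d_2$. The transverse part of $P$ differs in modulus by $O(\rho)$ from the transverse momentum $q_T$ of the electron. It follows that

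$$-P^2\ge c\,(q_T^2+\rho^2).$$

A diagram contains at most one such line, since two would either overlap or enclose a neutral subdiagram with a photon leg. The contribution to the cross section is therefore at most

$$C\int\frac{d^2q_T\,\rho^3d\rho}{(q_T^2+\rho^2)^2}<\infty.$$

*Proof of (b).* Near $x=0$ the amplitude is $\mathcal N/x$ plus a bounded term. On the surface, $\mathcal N$ is the product of the amplitudes for $e^+e^-\to f_1\bar f_1+n\gamma$ and $\bar f_1\to R$, summed over the intermediate spin.

Integrating the spin-summed $|\mathcal N|^2$ over the decay phase space gives the squared production amplitude times $2m_1\Gamma_R$. Here $\Gamma_R>0$ is the tree-level partial width of $\bar f_1\to R$. The production amplitude is not identically zero, because for soft photons it is a product of eikonal factors and the Born amplitude.

The surface $x=0$, with zero momenta removed, is a connected analytic manifold on which $\sum|\mathcal N|^2$ is analytic. This function is therefore positive on a dense open subset. There $x$ is a regular phase-space coordinate, and $\int dx/x^2$ diverges. ∎

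We apply this to the masses of [3]. In MeV they are approximately

$$m_e=0.511,\quad m_\mu=105.7,\quad m_\tau=1777,\quad m_u=5,\quad m_d=9,$$
$$m_s=150,\quad m_c=1300,\quad m_b=4400,\quad m_t=174300.$$

All fifteen purely charged-current channels satisfy (7). The standard cuts of [3] require $E_l>5$ GeV, $E_\gamma>1$ GeV and $m(q,q')>10$ GeV, together with angular separations. The outcome is shown in Table 1.

*Table 1: Existence of the cross sections of (1) with zero fermion widths at $\sqrt s=200$ and $500$ GeV. The top entries refer to 500 GeV. Here $l=e,\mu$.*

| Final state | Resonant decay | Only $E_\gamma\ge\omega$ | Standard cuts |
|---|---|---|---|
| $\nu_\mu\mu^+e^-\bar\nu_e$ | $\mu^-\to\nu_\mu e^-\bar\nu_e$ | infinite | infinite |
| $\nu_\tau\tau^+l^-\bar\nu_l$ | $\tau^-\to\nu_\tau l^-\bar\nu_l$ | infinite | infinite |
| $u\bar de^-\bar\nu_e$ | $d\to ue^-\bar\nu_e$ | infinite | infinite |
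| $c\bar sl^-\bar\nu_l$ | $\bar c\to\bar sl^-\bar\nu_l$ | infinite | infinite |
| $u\bar d\mu^-\bar\nu_\mu$ | $\mu^+\to\bar\nu_\mu u\bar d$ | infinite | finite |
| $u\bar d\tau^-\bar\nu_\tau$, $c\bar s\tau^-\bar\nu_\tau$ | $\tau^+\to\bar\nu_\tau q\bar q'$ | infinite | finite |
| $c\bar sd\bar u$ | $\bar c\to\bar sd\bar u$ | infinite | finite |
| $t\bar bf\bar f'$ (five channels) | $\bar t\to\bar bf\bar f'$ | infinite | infinite |
| all $f\bar fg\bar g$ | none | finite | finite |

The quark-pair mass cut removes the pole when a light fermion decays into two quarks. In the first four rows, a pair produced at a large angle and decaying to an energetic lepton passes all cuts. For these six channels, the integrals behind Tables 3 and 4 of [3] do not exist as written. We explain below why a Monte Carlo calculation would not reveal this. The light-quark poles are artefacts of the parton description, whereas the lepton poles are physical.

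We now define the resonant channels by means of (4). In such a channel the species of $f_1$ occurs once, and it is not the electron. We give only this species a width $\Gamma>0$. If $f_1$ is a fermion, we choose

$$\eta(E)=0\quad\text{for }E\ge m_R/2,\qquad \eta(E)=1\quad\text{for }E\le-m_R/2. \tag{8}$$

If it is an antifermion, we reflect $E$.

With photon polarizations obeying $w\cdot\epsilon=0$, the rules (6) are then all the changes needed, for any $n$. Indeed, external photons drop out of (5). Every internal boson attached to the line of $f_1$ leads to at least one of the two other fermion lines. One of these bosons must be a $W$, so at most one is neutral. It leads to an electron line and so cannot be a gluon.

If the final state contains no member of the electron doublet, even the shape of $\eta$ is irrelevant. A propagator of species $f_1$ then has either $f_1$ or $R$ on a side with only final particles, so $|E|\ge m_R$. Its mass is $m_1$ in the first case and $m_1-i\Gamma/2$ in the second. For a fermion $f_1$, the new term in (6) becomes $-ig_R\Gamma w^\mu/2E_V$, where $E_V$ is the energy of the virtual photon or $Z$.

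To compare phase spaces of different invariant mass, we rescale all three-momenta in the rest frame by a common factor [16]. The logarithmic derivative of the total energy is $\sum\mathbf q_i^2/E_i\ge\sum(E_i-m_i)$, which is positive above threshold. The momenta and the Jacobian thus depend smoothly on the invariant mass, with uniformly bounded derivatives.

**Statement 4.** *With (8), the amplitude $\mathcal T_n$ of every resonant channel is gauge invariant and bounded for $E_\gamma\ge\omega$. Its total cross section is finite without any angular cut. When one photon momentum $k$ becomes soft,*

$$\mathcal T_{n+1}=e\,(j\cdot\epsilon^*)\,\mathcal T_n+O(1),\qquad j^\mu=\sum_i\pm Q_i\frac{p_i^\mu}{p_i\cdot k}. \tag{9}$$

*The sum runs over all external charged fermions with their real momenta, with the upper sign for outgoing ones. At fixed $\Gamma$, the soft and hard one-photon cross sections obey*

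$$\sigma_s(\omega)+\sigma_h(\omega)={\rm const}+O(\omega). \tag{10}$$

*Proof.* Statement 1 applies because the external $f_1$ lies where $\eta=0$. The modified denominator is

$$p^2-M(E)^2=p^2-m_1^2+\tfrac14\Gamma^2\eta^2+im_1\Gamma\eta.$$

It can vanish only where $\eta=0$ and the original denominator vanishes. Cases (i)–(iii) do not occur, since each needs a neutrino and an antineutrino of the same flavour. The only remaining zeros belong to lines with $R$ and possibly photons on one side, and these have $\eta=1$. No denominator vanishes, and boundedness follows by compactness.

At $k=0$, the same enumeration shows that only the propagators for emission from an external leg become singular. These propagators and their emission vertices are unmodified, because $\eta=0$ there. The usual eikonal calculation [17] gives (9). Its remainder is uniform, since all other factors are smooth on a compact set. In particular,

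$$\sum|\mathcal T_1|^2=-e^2j^2\sum|\mathcal T_0|^2+O(1/k^0).$$

A boost and a rescaling map the radiative phase space to the Born phase space, with Jacobian $1+O(k^0)$. Therefore

$$\frac{d\sigma_h}{d\omega}=-\int d\sigma_0\int\frac{\omega\,d\Omega}{2(2\pi)^3}\,(-e^2j^2)\Big|_{k^0=\omega}+O(1).$$

The soft cross section is the Born cross section times the eikonal integral over $k^0\le\omega$. When its infrared regulator is removed, its derivative is the negative of the first term. This proves (10). ∎

With a constant top width, the top term of $j^\mu$ is missing from the hard amplitude as $k\to0$, so the current is not conserved. Equation (10) excludes a logarithmic drift such as the one in Table 1 of [3]. There the sum for $t\bar b\tau^-\bar\nu_\tau\gamma$ falls from 108.7 to 108.0 fb as $\omega$ goes from 0.1 to 0.001 GeV.

Next we relate these cross sections to calculations without a width. Expansions of Breit–Wigner factors as distributions were developed in [18].

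**Statement 5.** *Let $n=0$ and $\sqrt s>2m_1$ in a resonant channel, and let $\sigma_2$ be the Born cross section of $e^+e^-\to f_1\bar f_1$. There is a finite part $\sigma_{\rm fp}$, independent of the profile, such that at $\Gamma=0$*

$$\sigma(|x|>\delta)=\frac{2m_1\Gamma_R}{\pi\delta}\,\sigma_2+\sigma_{\rm fp}+O(\delta). \tag{11}$$

*As $\Gamma\to0$ at fixed couplings, the total cross section defined by (8) is*

$$\sigma(\Gamma)=\frac{\Gamma_R}{\Gamma}\,\sigma_2+\sigma_{\rm fp}+\sigma_{\rm loc}+O(\Gamma), \tag{12}$$

*where $\sigma_{\rm loc}$, given in (13), is a term localized at the pole.*

*Proof.* Away from $x=0$ the integrand is smooth in $\Gamma$. Near $x=0$ we have $\mathcal T_0=A/\Delta+B$, with $\Delta=x+\Gamma^2/4+im_1\Gamma$. The spin-summed products of $A$ and $B$ are smooth in the momenta and in $\Gamma$. Factorize the phase space into production and decay, and rescale both parts to $x=0$. Integration over the remaining variables gives

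$$\frac{d\sigma}{dx}=\frac{a(x,\Gamma)}{|\Delta|^2}+2\,{\rm Re}\,\frac{h(x,\Gamma)}{\Delta}+b(x,\Gamma),$$

with smooth $a,h,b$. The residue found in Statement 3 gives $a(0,0)=m_1\Gamma_R\sigma_2/\pi$.

At $\Gamma=0$, a Taylor expansion in $x$ yields (11), since the odd terms cancel. For $\gamma=m_1\Gamma>0$, subtract the Taylor polynomial at $x=0$ and integrate it explicitly. For a smooth function $g$ on a fixed interval about zero, this gives

$$\int\frac{g\,dx}{x^2+\gamma^2}=\frac{\pi g(0)}{\gamma}+{\rm Pf}\!\int\frac{g\,dx}{x^2}+O(\gamma),$$

$$\int\frac{g\,dx}{x+i\gamma}={\rm P}\!\int\frac{g\,dx}{x}-i\pi g(0)+O(\gamma).$$

Here Pf is the Hadamard finite part and P the principal value. The shift of $x$ by $\Gamma^2/4$ contributes $O(\Gamma)$. Expanding $a,h,b$ in $\Gamma$ gives (12), with

$$\sigma_{\rm loc}=\frac{\pi}{m_1}\,\partial_\Gamma a(0,0)+2\pi\,{\rm Im}\,h(0,0). \tag{13}$$

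∎

The proof also shows that the nonresonant part $B$ changes only by $O(\Gamma)$, even on resonance.

As a rough estimate from the textbook Born formulae, take $\nu_\tau\tau^+\mu^-\bar\nu_\mu$ at 200 GeV. Then $\sigma_2\approx2.8$ pb, $\Gamma_R\approx4\times10^{-13}$ GeV and $\Gamma_R/\Gamma\approx0.17$. The first term of (12) is about 0.5 pb before cuts, compared with 0.206 pb tabulated in [3] after cuts.

The divergent term of (11), on the other hand, is only about $10^{-9}\,{\rm fb}\times{\rm GeV}^2/\delta$. An integration that does not deliberately sample the pole will thus appear to converge. This suggests reading the tabulated numbers as finite parts, with $\tau$-pair production removed.

Finally, the construction is not limited to four fermions.

**Statement 6.** *Give positive widths to all fermions except the electron, the neutrinos and the lightest quark. For every final state of fermions, photons and gluons other than $e^+e^-$ alone, (4) yields a gauge-invariant tree amplitude. It is finite wherever no massless particle has zero momentum and no two massless particles are collinear.*

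*Proof.* Group the diagrams by the way in which the external fermions are joined into lines. Each group is the full tree amplitude of a model with a separate copy of the fermion sector for each line. Statement 1 therefore allows independent profiles on different lines.

On a given line, set $\eta_f=0$ for $E\ge m_f/2$ if the line ends on an outgoing $f$, and $\eta_f=1$ there otherwise. Make the reflected choice for $E\le-m_f/2$, according to whether the line starts on an outgoing $\bar f$.

Statement 2 excludes poles between the beams. Any other propagator has a side with at least two particles, all of them final. A pole requires $P^2=m^2$, together with $\eta=0$ or zero width.

If $\eta_f=0$ on shell, that side contains an external $f$ or $\bar f$, so $P^2>m_f^2$. For an electron or lightest-quark propagator, conservation of charge or baryon number puts a particle at least as heavy on that side, with the same result. For a massless propagator, a pole requires collinear massless particles. ∎

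## 4 Conclusions

Condition (7) identifies exactly which reactions $e^+e^-\to4{\rm f}+n\gamma$ need a fermion width once the masses are kept. In all other channels the zero-width total cross sections are finite. In the resonant channels, the rules (6) and (8) give finite, gauge-invariant predictions with real momenta and the standard soft-photon limit. The programme of [3] is thereby completed for all channels and extended to any number of photons. The method also removes, at tree level, the restriction of the CMS to stable external fermions.

An on-shell unstable particle remains an idealization. Terms of relative order $\Gamma$ depend on how it is defined, and fixing them physically requires its decay to be included. We have not treated virtual corrections or external unstable bosons, and we have not recomputed the numerical tables of [3].
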